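\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\MAXCUT}{\textsc{max cut}}
\newcommand{\MAXAND}{\textsc{max 2-and}}
\newcommand{\MAXDICUT}{\textsc{max di-cut}}
\newcommand{\aCUT}{\alpha_{\mathrm{CUT}}}
\newcommand{\aGW}{\alpha_{\mathrm{GW}}}
\newcommand{\aDC}{\alpha_{\text{\rm DI-CUT}}}
\newcommand{\aAND}{\alpha_{\mathrm{2AND}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}

\title{Separating MAX 2-AND, MAX DI-CUT and MAX CUT by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

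\begin{document}
\maketitle

\begin{abstract}
Brakensiek, Huang, Potechin and Zwick proved that, under the Unique Games Conjecture, the optimal approximation ratios of \MAXAND, \MAXDICUT\ and \MAXCUT\ satisfy $\aAND<\aDC<\aCUT$. Their first inequality rests on a mixture of seven tabulated rounding functions, certified by interval arithmetic. We prove their theorem without computer verification.

For the first inequality we give a rounding scheme for \MAXDICUT\ built from one triangle wave and three parameters. Its ratio is at least $0.874351$, which exceeds Austrin's upper bound of $0.87435$ for \MAXAND. The analysis reduces the critical configurations to a one-parameter family, where a cubic Taylor polynomial suffices. For the second inequality we add an infinitesimal bias to the usual hard instance of \MAXCUT.
\end{abstract}

\section{Introduction}

The semidefinite programming (SDP) algorithm of Goemans and Williamson \cite{GW95} approximates \MAXCUT\ within $\aGW\simeq0.87856$. Khot, Kindler, Mossel and O'Donnell \cite{KKMO07} showed that this is optimal under Khot's Unique Games Conjecture (UGC) \cite{Khot02}. For the directed problem \MAXDICUT, and for its generalization \MAXAND, Feige and Goemans \cite{FG95} improved the first SDP algorithms by rotating the vectors before rounding. Lewin, Livnat and Zwick \cite{LLZ02} introduced threshold rounding and reached a ratio of about $0.87401$ for both problems. Austrin \cite{Austrin10} proved that $\aAND\le0.87435$ under UGC. Raghavendra \cite{R08} showed that under UGC the optimal ratio of each such problem is the integrality gap of its canonical SDP, but his theorem does not tell us whether two gaps are equal.

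Brakensiek, Huang, Potechin and Zwick \cite{BHPZ23} separated the three problems by proving $0.87446\le\aDC\le0.87461$. Their upper bound comes from classifying the critical points of a function of two thresholds and evaluating it at numerically optimized parameters. Their algorithm mixes seven piecewise linear functions, each given at 17 control points. It is analyzed by a program that subdivides a three-dimensional domain and bounds bivariate Gaussian integrals on every piece. They suggest that such a verification is probably unavoidable, and we know of no earlier proof without one.

\subsection{Our results}

We give a new proof of the main theorem of \cite{BHPZ23}.\footnote{As in \cite{BHPZ23}, algorithms may be randomized. A proof of UGC was recently announced \cite{OAI26}. We do not use it, and we keep the hypothesis explicit.}

\begin{theorem}[Main]\label{thm:main}
Under UGC, $\aAND<\aDC<\aCUT$.
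\end{theorem}

Given Austrin's bound and $\aCUT\ge\aGW$, it follows from the next two theorems.

\begin{theorem}\label{thm:upper}
Under UGC, $\aDC<\aGW$.
\end{theorem}

\begin{theorem}\label{thm:lower}
$\aDC\ge0.874351$.
\end{theorem}

Theorem~\ref{thm:upper} follows from a second-order expansion. Theorem~\ref{thm:lower} cannot be free of numbers, since it is within $0.0003$ of the truth. However, its proof evaluates no bivariate Gaussian integral and searches no grid. The arithmetic consists of expanding low-degree polynomials and computing a few values of elementary functions. We use no result of \cite{BHPZ23}, and like that paper we quote Austrin's bound. We do not recover the sharper constants $0.87446$ and $0.87461$, which the separation does not need.

Two ideas are taken from \cite{BHPZ23}: the pattern of biases $(b,b)$, $(-b,-b)$, $(b,-b)$ in the hard instance, and the insight that an algorithm for \MAXDICUT\ can gain from a random perturbation that is not odd in the bias. Our scheme belongs to the $\mathcal{THRESH}$ family of \cite{LLZ02}. Making the mean of a rounded variable linear in its bias goes back to Austrin \cite{Austrin07}; see also \cite{ABG16,BHZ24}. Our tilting of the vectors is related to the rotations of \cite{FG95,Zwick99}. The gap instance is a biased version of that of Feige and Schechtman \cite{FS02}. An analytic argument for a related gap, concerning \textsc{max bisection}, is sketched in \cite[Appendix~B]{BHPZ25}.

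\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and proves the Gaussian inequality that we need. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:concl} lists two open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{The SDP relaxation and its configurations}

In \MAXDICUT\ we assign $x_i\in\{-1,1\}$ to the vertices of a weighted digraph. We maximize the weight of the arcs $(i,j)$ with $x_i=1$ and $x_j=-1$, an event whose indicator is $\frac14(1+x_i-x_j-x_ix_j)$. In \MAXAND\ the variables may appear negated.

The canonical SDP has a unit vector $\bv_i$ for each vertex and a further unit vector $\bv_0$. An arc $(1,2)$ has a \emph{configuration} $(b_1,b_2,b_{12})$, consisting of the \emph{biases} $b_i=\bv_0\cdot\bv_i$ and of $b_{12}=\bv_1\cdot\bv_2$. It contributes $\frac14(1+b_1-b_2-b_{12})$ to the objective and must satisfy the triangle inequalities
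\[
-1+|b_1+b_2|\le b_{12}\le1-|b_1-b_2| .
\]
Write $\bv_i=b_i\bv_0+s_i\bv_i^\perp$, where $s_i=\sqrt{1-b_i^2}$ and $\bv_i^\perp$ is a unit vector orthogonal to $\bv_0$. If $s_i=0$, let $\bv_i^\perp$ be a new direction. With $\rho=\bv_1^\perp\cdot\bv_2^\perp$ we have $b_{12}=b_1b_2+\rho s_1s_2$. For $|b_i|<1$ and $\xi_i=\artanh b_i$, the triangle inequalities become
\begin{equation}\label{eq:tri}
-e^{-|\xi_1+\xi_2|}\le\rho\le e^{-|\xi_1-\xi_2|}.
\end{equation}

\subsection{Threshold rounding}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\psi=2\Phi-1$. For $m_1,m_2\in(-1,1)$ put $t_i=\psi^{-1}(m_i)$ and
\[
F_\rho(m_1,m_2)=\E\,[\sgn(t_1-Z_1)\sgn(t_2-Z_2)],
\]
where $Z_1,Z_2$ are standard normals with correlation $\rho$. The two signs have means $m_1$ and $m_2$, and $F_\rho$ extends continuously to $[-1,1]^2$. We write
\[
\mu=\tfrac{m_1+m_2}2,\quad\nu=\tfrac{m_1-m_2}2,\quad u=\tfrac{t_1+t_2}2,\quad v=\tfrac{t_1-t_2}2,\quad\sigma_i=\sqrt{1-m_i^2},\quad\eta_i=\artanh m_i .
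\]
The standard derivative formulas are
\begin{equation}\label{eq:partials}
\frac{\partial F_\rho}{\partial m_1}=\psi\Big(\frac{t_2-\rho t_1}{\sqrt{1-\rho^2}}\Big),\qquad
\frac{\partial F_\rho}{\partial\rho}=\frac{2}{\pi\sqrt{1-\rho^2}}\exp\Big(-\frac{u^2}{1+\rho}-\frac{v^2}{1-\rho}\Big).
\end{equation}
We have $t_i^2\ge\frac\pi2m_i^2$. Comparing a square with its inscribed disc gives $m_i^2\ge1-e^{-t_i^2/2}$. Thus $(\psi^{-1})'\le\sqrt{\pi/2}\,\artanh'$, and since both functions are odd,
\begin{equation}\label{eq:u}
e^{-t_i^2/2}\ge\sigma_i^2,\qquad |u|\le\sqrt{\pi/8}\;|\eta_1+\eta_2| .
\end{equation}

We describe a negative correlation $\rho$ by the parameters
\begin{equation}\label{eq:p}
p=z^2=\frac{1+\rho}{1-\rho}\quad(z>0),\qquad\lambda=\frac\pi4\cdot\frac{1-p}{p},
\end{equation}
and set $f_z(m)=F_\rho(m,m)$. This function is even. By \eqref{eq:partials}, $f_z'(m)=2\psi(\psi^{-1}(m)/z)$, and
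\begin{equation}\label{eq:f}
f_z(0)=\frac4\pi\arctan z-1,\qquad 0<f_z''(m)\le\frac2ze^{-\lambda m^2},\qquad
\frac{\partial f_z(m)}{\partial z}\le\frac{4\,e^{-(\lambda+\pi/2)m^2}}{\pi(1+p)},
\end{equation}
with $f_z''(0)=2/z$. The next lemma compares $F_\rho$ with its value at equal means.

\begin{lemma}\label{lem:gauss}
Let $-1<\rho<0$ and $R=4/(\sigma_1+\sigma_2)^2$. For every real $\ell$,
\[
F_\rho(m_1,m_2)\le f_z(\mu)-ze^{-\ell}\nu^2\Big(1+\ell-\lambda R\mu^2+\frac\pi{24}(1-p)\nu^2\Big).
\]
\end{lemma}

\begin{proof}
Fix $\mu$, and assume by symmetry that $\nu\ge0$. By \eqref{eq:partials},
\[
-\frac{\partial F_\rho}{\partial\nu}=2z\int_{-v}^v\varphi\Big(\frac uz+zx\Big)dx
=2z\int_{-v}^v\exp\Big(\frac{1-p}2x^2-\frac{2\lambda}{\pi}u^2\Big)\varphi(u+x)\,dx .
\]
The measure $\varphi(u+x)\,dx$ on $[-v,v]$ has mass $\nu$ and density at most $1/\sqrt{2\pi}$, so its second moment is at least $\pi\nu^3/6$. By \eqref{eq:u}, $\frac4\pi u^2\le\cosh(\eta_1+\eta_2)-1$. Using $e^y\ge e^{-\ell}(1+\ell+y)$, we get
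\[
-\frac{\partial F_\rho}{\partial\nu}\ge ze^{-\ell}\Big(2(1+\ell)\nu-\lambda\nu\big(\cosh(\eta_1+\eta_2)-1\big)+\frac\pi6(1-p)\nu^3\Big).
\]
Now $\cosh(\eta_1+\eta_2)=(1+m_1m_2)/(\sigma_1\sigma_2)$. Hence $\nu(\cosh(\eta_1+\eta_2)-1)$ is the $\nu$-derivative of $\frac14(\sigma_1-\sigma_2)^2=R\mu^2\nu^2$. Integrate from $0$ to $\nu$.
\end{proof}

\subsection{Results that we quote}

\begin{itemize}
\item Goemans and Williamson \cite{GW95}: $\aCUT\ge\aGW=\min_{-1\le\rho<1}\frac{2\arccos\rho}{\pi(1-\rho)}>0.87856$. The minimum is attained at $\rho\simeq-0.689$.
\item Austrin \cite{Austrin10}: under UGC, $\aAND\le0.87435$.
\item Raghavendra \cite{R08}: if some \MAXDICUT\ instance has optimum $s$ and SDP value $c$, then $\aDC\le s/c$ under UGC.
\item Borell \cite{Borell85}: let $Y,Y'$ be $\rho$-correlated standard Gaussian vectors in $\RR^n$, with $\rho\le0$. If $x_1,x_2:\RR^n\to\{-1,1\}$ are measurable with Gaussian means $m_1,m_2$, then $\E[x_1(Y)x_2(Y')]\ge F_\rho(m_1,m_2)$.
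\end{itemize}

\section{An upper bound for MAX DI-CUT}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\rho=-r\simeq-0.689$ be the minimizer in the definition of $\aGW$, with $z$ as in \eqref{eq:p}. Then $1-f_z(0)=\aGW(1+r)$ and $z(1+r)=\sqrt{1-r^2}<0.73$. Let $b>0$ be small and put $w=2\aGW b/z$.

Consider the digraph on $\{b,-b\}\times\RR^n$ with three families of arcs,
\[
(b,Y)\to(b,Y'),\qquad(-b,Y)\to(-b,Y'),\qquad(b,Y)\to(-b,Y'),
\]
of total weights $1$, $1$ and $w$, where $Y,Y'$ are $\rho$-correlated Gaussian vectors. Give $(\pm b,Y)$ the vector $\pm b\,\bv_0+\sqrt{1-b^2}\,Y/\|Y\|$, with $\bv_0$ orthogonal to $\RR^n$. As $n\to\infty$, the inner product of $Y/\|Y\|$ and $Y'/\|Y'\|$ concentrates at $-r$, where the triangle inequalities are strict for small $b$. Four times the SDP objective tends to
\[
c=(2+w)(1+r)-2(1+r)b^2+2wb+O(b^3).
\]

Take a measurable assignment, with means $m_+$ and $m_-$ on the two copies of $\RR^n$. By Borell's theorem, four times its value is at most
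\[
2-f_z(m_+)-f_z(m_-)+w\big(1+m_+-m_--F_\rho(m_+,m_-)\big).
\]
The function $F_\rho$ is bounded, smooth near the origin, and invariant under negating both arguments. So $F_\rho(m_+,m_-)=f_z(0)+O(m_+^2+m_-^2)$. By \eqref{eq:f}, $f_z(m)-f_z(0)$ equals $m^2/z+O(m^4)$, and it is at least a positive multiple of $m^2$ on $[-1,1]$. The maximum of the last display is therefore attained at $m_\pm=O(w)$, and it equals
\[
s=\aGW(2+w)(1+r)+\tfrac12zw^2+O(b^3).
\]
By the choice of $w$,
\[
s-\aGW c=\frac{2\aGW b^2}{z}\Big(\sqrt{1-r^2}-\aGW\Big)+O(b^3),
\]
which is negative for small $b$. Fix such a $b$.

To obtain a finite instance, partition the unit sphere into finitely many small cells and merge the vertices of equal bias whose directions lie in the same cell. Use one representative direction per cell, and delete the arcs that violate a triangle inequality. This does not increase the optimum. For large $n$ and small cells, the SDP objective is arbitrarily close to $c/4$. Raghavendra's theorem now gives $\aDC\le s/c<\aGW$.
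\end{proof}

\section{An approximation algorithm for MAX DI-CUT}\label{sec:lower}

\subsection{The rounding scheme}

Throughout this section,
\[
\alpha=0.874351,\qquad h=0.177,\qquad k=0.038,\qquad\tau=0.069,\qquad\gamma=kh/2=0.003363 .
\]
Let $\omega$ be the triangle wave of period $4h$ with $\omega(b)=1-|b|/h$ for $|b|\le2h$. Define
\[
g(b)=-k\int_0^b\omega(x)\,dx,\qquad m(b)=\alpha b+g(b).
\]
The function $g$ is odd, has period $4h$, and satisfies $|g|=\gamma(1-\omega^2)$. The algorithm solves the SDP and \emph{tilts} each $\bv_i^\perp$ to
\[
\bv_i'=\cos\big(\tau\omega(b_i)\big)\,\bv_i^\perp+\sin\big(\tau\omega(b_i)\big)\,\bv_0 .
\]
It then draws a standard Gaussian vector $\br$ and sets $x_i=1$ exactly when $\br\cdot\bv_i'\le\psi^{-1}(m(b_i))$.

\begin{proposition}\label{prop:main}
Every arc is cut with probability at least $\alpha$ times its SDP contribution.
\end{proposition}

Since the SDP can be solved to any fixed accuracy, this implies Theorem~\ref{thm:lower}.

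Here is the intuition, on which the proof does not depend. The plain rule $\E x_i=\alpha b_i$ falls slightly short near $b_1=b_2=\pm h$. The correction $g$ repairs this, at a cost on other pairs with $b_1+b_2\approx\pm2h$. Along these two lines $\omega(b_1)=-\omega(b_2)$, so the endpoints tilt in opposite directions and are separated more often. The tilt is even in the bias, so it is unavailable when variables can be negated.

\paragraph{Notation.}
Fix an arc. By continuity we may assume $|b_1|,|b_2|<1$. Put $m_i=m(b_i)$, use the notation of Section~\ref{sec:prelim} for these means, and let
\[
a=\tfrac{b_1+b_2}2,\quad d=\tfrac{b_1-b_2}2,\quad\Delta=g(b_1)-g(b_2),\quad
\bar\omega=\tfrac{\omega(b_1)+\omega(b_2)}2,\quad\delta=\tfrac{|\omega(b_1)-\omega(b_2)|}2 .
\]
With $A=\sin^2(\tau\bar\omega)$ and $B=\sin^2(\tau\delta)$, we have $A+B\le\tau^2$ and
\begin{equation}\label{eq:tilt}
\rho':=\bv_1'\cdot\bv_2'=\rho+(1-\rho)A-(1+\rho)B .
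\end{equation}
The arc is cut with probability $\frac14(1+m_1-m_2-F)$, where $F=F_{\rho'}(m_1,m_2)$. It therefore suffices to prove that
\[
Q:=1-\alpha+\alpha b_{12}-F-|\Delta|\ \ge\ 0 .
\]
Swapping the biases, or negating both, preserves $Q$, so we assume $a,d\ge0$. Since $m$ is odd and $|m'-\alpha|\le k$,
\begin{equation}\label{eq:lip}
0.8363\,a\le\mu\le0.9124\,a,\qquad0.8363\,d\le\nu\le0.9124\,d,\qquad|m_i|\le0.9124\,|b_i| .
\end{equation}
Also $\nu=\alpha d+\Delta/2$, $|\Delta|\le\min\{2\gamma,2kd\}$ and $\delta\le d/h$.

Lemmas~\ref{lem:pos}--\ref{lem:far} handle the configurations that have room to spare. Lemma~\ref{lem:reduce} compares each remaining configuration with one that has equal biases, and Lemma~\ref{lem:diag} handles those.

\subsection{Configurations with room to spare}

\begin{lemma}\label{lem:pos}
If $\rho'\ge0$, then $Q\ge0$.
\end{lemma}

\begin{proof}
The Hermite expansion and Cauchy--Schwarz give $F\le m_1m_2+\rho'\sigma_1\sigma_2$. Let
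\[
L=1-m_1m_2-\alpha(1-b_1b_2)\ge(1-\alpha)(1-\alpha d^2)-2\alpha\gamma-\gamma^2\ge0.0098+0.1098(1-d^2).
\]
Since $\rho'\le\rho+\tau^2(1-\rho)$, we have
\[
Q\ge H(\rho):=L-|\Delta|+\alpha\rho s_1s_2-\big(\rho+\tau^2(1-\rho)\big)\sigma_1\sigma_2 .
\]
By \eqref{eq:tri} and \eqref{eq:tilt}, $\rho$ lies between $\rho_0=-\tau^2/(1-\tau^2)$ and $\rho_1=\sqrt{P_-/P_+}$, where $P_\pm=(1\pm d)^2-a^2$. As $H$ is affine, we check these two points. First, $H(\rho_0)\ge L-2\gamma-0.0042(1-d^2)>0$.

If $d\ge0.9$, then $\rho_1\le\frac{1-d}{1+d}\le0.278(1-d^2)$ and $\sigma_1\sigma_2\le1-\nu^2\le0.387$. So $H(\rho_1)\ge L-2\gamma-0.387(\rho_1+\tau^2)>0$.

If $d\le0.9$, note that $\sigma_1^2\sigma_2^2=K_+K_-$, where $K_\pm=(1\pm m_1)(1\mp m_2)=\alpha P_\pm+L\pm\Delta$. Use $\rho_1\sigma_1\sigma_2\le\frac12(\rho_1^2K_++K_-)$ and $\rho_1s_1s_2=P_-$. With $\zeta=\frac12(1-\rho_1^2)\ge2d/(1+d)^2$, this gives
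\[
H(\rho_1)\ge\zeta L-(1+\zeta)|\Delta|-2\zeta\tau^2 .
\]
The right side vanishes if $d=0$. Otherwise it suffices that $L\ge(2+\frac d2+\frac1{2d})|\Delta|+2\tau^2$. For $d\le\frac23$ this holds because $0.07>0.064$, and for $\frac23\le d\le0.9$ because $0.0306>0.0304$.
\end{proof}

From now on $\rho'<0$, and $p,z,\lambda$ are the parameters \eqref{eq:p} of the \emph{tilted} correlation $\rho'$. By \eqref{eq:tri} and \eqref{eq:tilt},
\begin{equation}\label{eq:a}
\frac{a}{1-d^2}\le\frac{2a}{1+b_1b_2+s_1s_2}=\tanh\frac{\xi_1+\xi_2}2\le\frac{1+\rho}{1-\rho}=\frac{1+\rho'-2A}{1-\rho'-2B}\le1.01\,p .
\end{equation}

\begin{lemma}\label{lem:small}
For fixed biases, $Q$ is decreasing in $\rho$ as long as $p\le0.14$.
\end{lemma}

\begin{proof}
By \eqref{eq:partials},
\[
\frac{\partial Q}{\partial\rho}=\alpha s_1s_2-(1-A-B)\frac{1+p}{\pi z}\exp\Big(-\frac{1+p}4(t_1^2+t_2^2)-\frac{1-p^2}{2p}u^2\Big).
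\]
By \eqref{eq:u}, \eqref{eq:lip} and Bernoulli's inequality, $e^{-(1+p)t_i^2/2}\ge1-(1+p)m_i^2\ge s_i^2$. The derivative of $\artanh m(b)$ is at most $0.9124$ times that of $\artanh b$. So \eqref{eq:u} and \eqref{eq:a} give $|u|\le0.9124\sqrt{\pi/2}\,\artanh(1.01p)\le1.163p$, and $u^2/(2p)\le0.095$. The subtracted term is thus at least $0.995\cdot0.969\cdot e^{-0.095}s_1s_2>\alpha s_1s_2$.
\end{proof}

Raising $\rho$ until $p=0.14$ preserves \eqref{eq:tri}, so we may assume $p\ge0.14$. Define
\[
S=\frac4{(s_1+s_2)^2},\qquad y=\frac{(1-p)a^2}p,\qquad\Gamma=(1-yS)d^2-\frac{s_1s_2B}{1-A-B}.
\]
By \eqref{eq:lip}, $1\le R\le S$ and $\lambda\mu^2\nu^2\le0.546\,yd^2$. From \eqref{eq:tilt} and the identities $b_1b_2=a^2-d^2$ and $s_1s_2=1-a^2-d^2-2Sa^2d^2$, we obtain
\begin{equation}\label{eq:b12}
\frac{1+b_{12}}2=\frac{a^2+p-p\Gamma}{1+p}-\frac{s_1s_2A}{(1+p)(1-A-B)} .
\end{equation}
Put $C=C(p)=0.0084/(1+\min\{p,0.24\})$, so that $2\gamma\le C\le0.0074$. Since $2\alpha\tau^2/(1-\tau^2)<0.0084$,
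\begin{equation}\label{eq:base}
Q\ge1-2\alpha+2\alpha\,\frac{a^2+p-p\Gamma}{1+p}-F-\big(|\Delta|+C\bar\omega^2\big).
\end{equation}
The value of $Q$ at equal biases, without the tilt, is
\[
D(p,a)=1-2\alpha+2\alpha\,\frac{a^2+p}{1+p}-f_z(m(a)).
\]
Let $G(p)=D(p,0)=2-2\alpha+\frac{2\alpha p}{1+p}-\frac4\pi\arctan z$. The definition of $\aGW$ gives $G(p)\ge2(\aGW-\alpha)/(1+p)$, and $G$ increases for $p\ge0.19$. Hence
\begin{equation}\label{eq:GC}
G(p)\ge C(p)\qquad(0<p\le1).
\end{equation}

\begin{lemma}\label{lem:far}
If $d\ge\frac12$ or $p\ge0.3025$, then $Q\ge0$.
\end{lemma}

\begin{proof}
In \eqref{eq:base}, use $\Gamma\le(1-yS)d^2$, Lemma~\ref{lem:gauss} with $\ell=0$, and $f_z(\mu)\le f_z(0)+\mu^2/z$. The term containing $S$ outweighs the term containing $R$, because $2\alpha z/(1+p)>0.546$. From $|g|=\gamma(1-\omega^2)$ we get $|\Delta|+C\bar\omega^2\le C$. By \eqref{eq:a}, replacing $z\nu^2-\mu^2/z$ by $\alpha^2(zd^2-a^2/z)$ costs at most
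\[
\alpha z\big(1.01\,|g(b_1)+g(b_2)|+|\Delta|\big)+\gamma^2/z\le0.0061z .
\]
Therefore
\[
Q\ge G(p)-C+\kappa\Big(d^2-\frac{a^2}p\Big)+\frac\pi{24}z(1-p)\nu^4-0.0061z,\qquad\kappa=\alpha z\Big(\alpha-\frac{2z}{1+p}\Big).
\]
The coefficient $\kappa$ decreases from $p=0.14$ to its zero $p_*\simeq0.3465$, and it is negative beyond. We have $a^2/p\le1.021p(1-d^2)^2$, and $C<0.0068$ for $p\ge\frac14$.
\begin{itemize}
\item If $p\le\frac14$ and $d\ge\frac12$, then $Q\ge0.0325\cdot0.106-0.0031>0$ by \eqref{eq:GC}.
\item If $\frac14\le p\le0.3025$ and $d\ge\frac12$, then $Q\ge0.0107-0.0068-0.0034>0$.
\item If $0.3025\le p\le p_*$, then $Q\ge0.0171-0.0068-0.0144\cdot0.354-0.0036>0$.
\end{itemize}
For $p\ge p_*$, drop the term $-\kappa a^2/p\ge0$. The bounds $\nu^4\ge\alpha^4d^4-4\alpha^3\gamma$ and $d^4\ge1.2d^2-0.36$ give $\frac\pi{24}\nu^4\ge0.0918d^2-0.0288$. The resulting lower bound on $Q$ is affine in $d^2$. At $d=0$ it is at least $0.0239-0.0068-z(0.0349-0.0288z^2)>0$. At $d=1$ it is at least $0.2444+0.8213z-0.063z^3-\frac4\pi\arctan z$, which decreases on $[0,1]$ and is positive at $z=1$.
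\end{proof}

\subsection{Reduction to equal biases}

It remains to treat $0.14\le p\le0.3025$ and $d\le\frac12$. Here $a<2h$ by \eqref{eq:a}. Put
\[
X=d/h,\qquad\eps=|1-a/h|,\qquad\eps_+=\max\{1-a/h,\,0\},\qquad\mu_0=m(a)=\alpha a-\gamma(1-\eps^2),
\]
and define $\Theta$ by $\mu=\mu_0+\gamma\Theta$. Note that $X^2\le8$. The triangle wave makes the following quantities explicit.

\begin{lemma}\label{lem:wave}
We have $\delta\le1-\eps$, $\ 0\le\Theta\le2(1-\eps^2)$, and $|\Delta|+C\bar\omega^2\le C\eps^2+4\gamma\eps\delta$. If $X\le2$, then also
\[
\nu\ge(\alpha-k\eps_+)d,\qquad\Theta\le X^2-\tfrac12(X-\delta)^2,\qquad X^4\le1.1X^2+3.5(X-\delta)^2 .
\]
\end{lemma}

\begin{proof}
Replacing $X$ by $4-X$ swaps the biases modulo $4h$, so we may assume $X\le2$. Going through the signs of $a-d$ and $a+d-2h$, we find
\[
\tfrac12\big(\omega(b_2)-\omega(b_1)\big)=\delta=\min\{X,\,2-X,\,1-\eps\},\qquad|\bar\omega|=\min\{\eps,\,|1-X|\},
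\]
where $\bar\omega$ has the sign of $(h-a)(1-X)$. For fixed $a$ we have $\partial_X\Theta=2\delta$ and $\partial_X\Delta=-4\gamma\bar\omega$. Integration gives $0\le\Theta\le2(1-\eps^2)$, $\ \Delta\ge-4\gamma\eps_+X$, and $|\Delta|=4\gamma\eps\delta+2\gamma(\eps^2-\bar\omega^2)$. Next, $X^2-\Theta$ is twice the integral of $X-\delta$, which is nonnegative and $2$-Lipschitz in $X$. So $X^2-\Theta\ge\frac12(X-\delta)^2$. The last claim is clear for $X\le1$. For $1\le X\le2$ it follows from $X-\delta\ge2(X-1)$ and $X^4-1.1X^2\le14(X-1)^2$.
\end{proof}

Define an increasing function $V$ by
\[
10^3\,V\big(h(1+x)\big)=\begin{cases}1.2+2.6x,&x\le0,\\[2pt]1.2\sqrt{1+x},&x\ge0.\end{cases}
\]

\begin{lemma}\label{lem:reduce}
There is a positive $q\in[a,p]$ such that $Q\ge D(q,a)-C\eps^2-4\gamma\eps\delta+V(q)\delta^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:a} we have $a\le0.306$, $y\le0.216$ and $S\le2.9$. Also $B/(1-A-B)\le0.154d^2$ and $y\ge a^2$. Hence $\Gamma':=\Gamma/(1-a^2)$ lies in $[0,d^2]$. Define $q\le p$ by
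\[
\frac q{1+q}=(1-\Gamma')\frac p{1+p},\qquad\text{equivalently}\qquad\frac{a^2+q}{1+q}=\frac{a^2+p-p\Gamma}{1+p}.
\]
By \eqref{eq:b12} the last fraction is at least $(1+b_{12})/2\ge a$, so $q\ge a$. In view of \eqref{eq:base} and Lemma~\ref{lem:wave}, it suffices to show that
\begin{equation}\label{eq:goal}
F\le f_{\sqrt q}(\mu_0)-V(p)\delta^2 .
\end{equation}
Put $\chi=a/p\le1$ and $w=e^{-\lambda\mu_0^2}$. Then $y=\chi^2p(1-p)\le0.211$. Since $0.8363a\le\mu_0\le0.869a$, we have $w\ge1-0.6y$.

\medskip\noindent\emph{Step 1: from $F$ to $f_{\sqrt q}(\mu_0)$.}
Apply Lemma~\ref{lem:gauss} with $\ell=\lambda\mu_0^2$, writing $R\mu^2-\mu_0^2=(R-1)\mu^2+(\mu^2-\mu_0^2)$. By \eqref{eq:lip},
\[
F\le f_z(\mu)-zw\Big(\nu^2+\frac\pi{24}(1-p)\nu^4-\frac2\pi y(S-1)d^2\Big)+0.563\,d^2\,\frac{\mu^2-\mu_0^2}z .
\]
For $m\in[\mu_0,\mu]$ we have $0.549y\le\lambda m^2\le0.138$. Integrating $e^{-x}\le1-x+x^2/2$ in \eqref{eq:f} gives $f_z'(m)\le\frac{2m}z(1-0.175y)$. Lemma~\ref{lem:wave} gives $\mu+\mu_0\le2\alpha a$. Hence
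\[
f_z(\mu)-f_z(\mu_0)\le(1-0.175y)\frac{\mu^2-\mu_0^2}z,\qquad\frac{\mu^2-\mu_0^2}z\le2\alpha\gamma z\chi\Theta .
\]
Finally, let $\phi=\arctan z$ and $\phi_0=\arctan\sqrt q$, so that $\sin\phi_0=\sqrt{1-\Gamma'}\,\sin\phi$. Concavity of the sine gives $\phi-\phi_0\le z(1-\sqrt{1-\Gamma'})\le\frac z2(\Gamma'+0.29\,\Gamma'^2)$. Since $e^{-\pi\mu_0^2/2}\le1-a^2$, the last bound in \eqref{eq:f} gives
\[
f_z(\mu_0)-f_{\sqrt q}(\mu_0)\le\frac2\pi zw\,(\Gamma+0.29d^4),\qquad\text{where}\quad\Gamma\le(1-yS)d^2-\tau^2s_1s_2\delta^2 .
\]
We add these estimates. The terms containing $S$ cancel, and $\frac\pi{24}(1-p)\nu^4\ge0.0446d^4$. The result is $F\le f_{\sqrt q}(\mu_0)-zh^2\Omega$, where
\[
\Omega=w\Big(\frac{\nu^2}{h^2}-\frac2\pi(1-y)X^2-0.00439X^4+0.0967s_1s_2\delta^2\Big)-\chi\Theta\big(0.1878-0.0328y+0.00332X^2\big).
\]
Write $p=h(1+x)$. Then $zh^2\ge0.01318\sqrt{1+x}$, and $\sqrt{1+x}\ge1+0.53x$ when $0.14\le p\le h$. So \eqref{eq:goal} follows from
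\begin{equation}\label{eq:omega}
\Omega\ge\big(0.0912+0.15\min\{x,0\}\big)\,\delta^2 .
\end{equation}

\medskip\noindent\emph{Step 2: proof of \eqref{eq:omega}.}
If $X\ge2$, then $\nu\ge\alpha d-\gamma\ge(\alpha-k/4)d$. Using $4\le X^2\le8$, $y\ge0.12\chi^2$, $w\ge0.87$ and $\Theta\le2$, we get $\Omega\ge0.87(0.37+0.3\chi^2)-0.43\chi>0.1$, which is enough.

Let $X\le2$. Now $S\le1.76$, so $s_1s_2\ge1-a^2-1.33d^2$. Substituting this, $\delta^2\le1-\eps_+$, and the last three bounds of Lemma~\ref{lem:wave}, we obtain
\begin{equation}\label{eq:form}
\Omega\ge NX^2+M(X-\delta)^2+K\delta^2,
\end{equation}
where
\begin{align*}
N&=(1-0.6y)\,n-\chi(0.1915-0.0328y),&n&=0.119-0.0625\eps_++0.6366y,\\
M&=0.078\chi-0.016,&K&=0.0967(1-0.6y-a^2).
\end{align*}
Fix $\chi$ and $0\le\delta\le X$, and view the right side of \eqref{eq:form} as a function of $p$, with $a=\chi p$. Note that $0.6366(1-0.6y)-0.6n\ge0.4$. It follows that $N$, like $K$, is concave on $[0.14,h]$. It also follows that $\partial_pN\ge0.4\,\partial_py\ge0.15\chi^2\ge|\partial_pK|$, so the right side of \eqref{eq:form} is nondecreasing in $p$. It is therefore enough to check $p=h$ and $p=0.14$. Bounding $n$ by its value at $\chi=1$ in the product $yn$, and using $\chi^3\ge2\chi^2-\chi$, we find
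\[
\begin{array}{lll}
p=h:&N\ge0.0565-0.1338\chi+0.0837\chi^2,&K\ge0.0967-0.0115\chi^2,\\[2pt]
p=0.14:&N\ge0.0565-0.1461\chi+0.0713\chi^2,&K\ge0.0967-0.0089\chi^2 .
\end{array}
\]
If $M<0$, then $\chi<0.21$. At both values of $p$ we then have $N+M\ge0$ and $K\ge0.096$, so the form is at least $0.096\,\delta^2$. Suppose that $M\ge0$.
\begin{itemize}
\item At $p=h$, the discriminants show that $N\ge0$ and $N+K\ge0.0912$. So the form is at least $0.0912\,\delta^2$.
\item At $p=0.14$, we have $N\ge-0.0183$, $K\ge0.0878$ and $3N+M\ge0$. If $N\ge0$, the form is at least $K\delta^2$. Otherwise $3(X-\delta)^2-X^2\ge-\frac32\delta^2$ shows that it is at least $(K+\frac32N)\delta^2\ge0.06\,\delta^2$.
\end{itemize}
This proves \eqref{eq:omega}.
\end{proof}

\subsection{Equal biases and the proof of Theorem~\ref{thm:lower}}

\begin{lemma}\label{lem:diag}
With $q$ as in Lemma~\ref{lem:reduce}, $\ D(q,a)\ge J:=C\eps^2+4\gamma\eps\delta-V(q)\delta^2$.
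\end{lemma}

\begin{proof}
We have $C\le C(q)\le G(q)$ by \eqref{eq:GC}, which settles the case $a=0$. Let $a>0$. We first interpolate between $a=0$ and $a=q$.

Write $m(a)=\beta a$, where $\beta=\alpha-k+ka/(2h)$. Since $\frac\pi4\frac{1-q}q\,m(a)^2\le0.127$, integrating $e^{-x}\le1-x+x^2/2$ twice in \eqref{eq:f} gives
\[
f_{\sqrt q}(m(a))-f_{\sqrt q}(0)\le\frac{a^2}{\sqrt q}\Big(\beta^2-0.1275\,\frac{1-q}q\,a^2\beta^4\Big).
\]
The bracket increases with $a\in[0,q]$, because $\beta'>0.107>0.1275(\beta^3+2a\beta^2\beta')$. Expanding it at $a=q\le0.3025$, we obtain
\[
D(q,a)\ge\Big(1-\frac{a^2}{q^2}\Big)G(q)+\frac{a^2}{q^2}\,\Lambda(q),
\]
where
\[
\Lambda(q)=2-2\alpha+2\alpha q-\frac4\pi\arctan\sqrt q-q^{3/2}\big(0.69949+0.11718q+0.0419q^2+0.028q^3\big).
\]

Next write $\delta=\theta(1-\eps)$ with $\theta\in[0,1]$ fixed, and regard $J$ as a function of $a\in(0,q]$. For $a\le h$, the ratio $(C-J)/a^2$ equals $(2C-4\gamma\theta)/(ha)$ plus a constant. For $a\ge h$ we have $V(q)>0$, and $J$ is nondecreasing and at most $C$. So $(C-J)/a^2$ is nonincreasing throughout, and
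\[
J(a)\le\Big(1-\frac{a^2}{q^2}\Big)C+\frac{a^2}{q^2}\,J(q).
\]
It remains to prove that $\Lambda(q)\ge J(q)$.

On $(0,0.31]$, the arctangent term contributes at least $\frac{15}{4\pi(1+q)}q^{-7/2}\ge0.9\,q^{-7/2}$ to the fourth derivative of $\Lambda$, and the other terms subtract at most $0.15\,q^{-7/2}$. So $\Lambda$ lies above its cubic Taylor polynomial at $h$. With $q=h(1+x)$, that polynomial is
\[
10^{-3}\big(0.02808\ldots-0.4248\ldots x+51.05\ldots x^2-33.38\ldots x^3\big).
\]
From here on $\eps=|x|$. Put $U=10^3(\Lambda(q)-C\eps^2)$ and $W=10^3V(q)$. Since $C\le0.0074$,
\[
U\ge\begin{cases}0.028+0.42\eps+43.6\eps^2+33\eps^3,&x\le0,\\[2pt]0.028-0.43\eps+43.6\eps^2-33.4\eps^3,&x\ge0.\end{cases}
\]
We must show that $U-13.452\,\eps\delta+W\delta^2\ge0$ for $0\le\delta\le1-\eps$.

For $-\frac18\le x\le\frac15$ it suffices that $UW\ge45.24\,\eps^2$. Using $W\ge1.2+0.57\eps$ when $x\ge0$, we get
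\[
UW-45.24\,\eps^2\ge\begin{cases}0.0336+0.43\eps-4.6\eps^2>0,&-\frac18\le x\le0,\\[2pt]0.0336-0.51\eps+3\eps^2>0,&0\le x\le\frac15 .\end{cases}
\]
For $x\ge\frac15$ we lower $W$ to $1.2$. In both remaining ranges $6.726\,\eps\ge W(1-\eps)$, so the minimum is at $\delta=1-\eps$. It is at least
\[
\begin{cases}1.228-18.04\eps+67.2\eps^2,&x\le-\frac18,\\[2pt]1.228-16.29\eps+58.25\eps^2-33.4\eps^3,&\frac15\le x\le0.71 .\end{cases}
\]
The quadratic has negative discriminant. The cubic is positive at $\frac15$ and increases on $[\frac15,0.71]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
If $\rho'\ge0$, apply Lemma~\ref{lem:pos}. Otherwise we may assume $p\ge0.14$ by Lemma~\ref{lem:small}. If $d\ge\frac12$ or $p\ge0.3025$, apply Lemma~\ref{lem:far}. In the remaining case, Lemmas~\ref{lem:reduce} and~\ref{lem:diag} give $Q\ge0$.
\end{proof}

This proves Theorem~\ref{thm:lower}. Under UGC we conclude that
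\[
\aAND\le0.87435<0.874351\le\aDC<\aGW\le\aCUT,
\]
which is Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:concl}

The three problems can be separated with one closed-form rounding scheme and elementary estimates. Our proof that $\aDC<\aCUT$ is qualitative, while our proof that $\aAND<\aDC$ still compares two explicit numbers. Is there a qualitative proof of the latter? It would also be interesting to know whether Lemma~\ref{lem:gauss} can replace the computer-assisted part of the tight analysis of \textsc{max 2-sat} in \cite{BHZ24}.

\end{document}
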